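\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thm1}{Theorem 1}
\newtheorem*{thm2}{Theorem 2}
\newtheorem*{cor1}{Corollary 1}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\GLD}{\mathcal{G}_{LD}^{\epsilon,s}}
\newcommand{\GAGL}{\mathcal{G}_{AGL}^{\epsilon,\lambda}}
\newcommand{\En}{\mathcal{E}_{\epsilon}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[The minimum Lawrence-Doniach energy]{A Short Proof of the Asymptotic Formula for the Minimum Lawrence-Doniach Energy in Applied Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Lawrence-Doniach energy, layered superconductor, Ginzburg-Landau energy, square function}
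\subjclass[2020]{35Q56, 82D55}

\begin{abstract}
We consider a layered superconductor in a cylinder $D=\Omega\times[0,L]$, with interlayer distance $s$ and Ginzburg-Landau parameter $1/\epsilon$, in a perpendicular field of strength $|\ln\epsilon|\ll h_{ex}\ll\epsilon^{-2}$. We give a short, self-contained proof that the minimum Lawrence-Doniach energy equals $(1+\frac sL)\frac{|D|}{2}h_{ex}\ln\frac{1}{\epsilon\sqrt{h_{ex}}}\,(1+o_\epsilon(1))$, uniformly in $s$. This contains the main theorem of Bauman and Peng and removes their assumption that $s$ tends to zero. The lower bound comes from averaging winding numbers over circles and applying Plancherel's theorem. It uses no layer potentials, no vortex balls, and no previous estimate for the Ginzburg-Landau energy.
\end{abstract}
\maketitle

\section{Introduction}

In the Lawrence-Doniach model, a highly anisotropic superconductor is represented by finitely many parallel sheets. Each sheet carries a planar Ginzburg-Landau energy, and the sheets interact through Josephson currents and through a common magnetic field. (See \cite{CDG}.)

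For the Ginzburg-Landau model in the intermediate range of fields $|\ln\epsilon|\ll h_{ex}\ll\epsilon^{-2}$, the leading term of the minimum energy was found by Sandier and Serfaty in two dimensions and by Kachmar in three. (See \cite{SS1}, \cite{SS} and \cite{Ka}.) The planar lower bound rests on the vortex ball construction of Jerrard \cite{Je} and Sandier \cite{Sa}. For the Lawrence-Doniach model, the gauge-periodic problem was treated by Alama, Bronsard and Sandier \cite{ABS}, and bounded samples by Bauman and Peng \cite{BP}. Fields of order $|\ln\epsilon|$ were studied by Peng \cite{Pe}. The purpose of this paper is to give a direct proof of the main theorem of \cite{BP}.

Let $\Omega\subset\R^2$ be a bounded Lipschitz domain, let $L,\lambda>0$, and put $D=\Omega\times[0,L]$. The layers lie at the heights $ns$ for $n=0,\dots,N$, where $N\ge1$ and $s=L/N$. Three-dimensional vector fields carry an arrow and planar ones do not. For $u:\Omega\to\C$ and $A:\Omega\to\R^2$, write $\nabla_Au=\nabla u-\imath Au$ and
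\[
e_\epsilon(u,A)=\frac12|\nabla_Au|^2+\frac{(1-|u|^2)^2}{4\epsilon^2},\qquad
\En(u,A)=\int_\Omega e_\epsilon(u,A)\,dx .
\]
The Lawrence-Doniach energy in the applied field $h_{ex}\vec e_3$ is
\begin{equation}\label{LD}
\GLD(\{u_n\}_{n=0}^N,\vec A)=s\sum_{n=0}^N\En(u_n,A_n)+\mathcal J+\mathcal H,
\end{equation}
where $A_n$ is the trace of $(A^1,A^2)$ on $\{x_3=ns\}$, and the Josephson and magnetic terms are
\begin{align*}
\mathcal J&=s\sum_{n=0}^{N-1}\int_\Omega\frac{1}{2\lambda^2s^2}\Bigl|u_{n+1}-u_ne^{\imath\int_{ns}^{(n+1)s}A^3dx_3}\Bigr|^2dx,\\
\mathcal H&=\frac12\int_{\R^3}|\nabla\times\vec A-h_{ex}\vec e_3|^2 .
\end{align*}
A configuration is admissible if each $u_n$ is in $H^1(\Omega;\C)$ and $\vec A$ is in
\[
E=\{\vec A\in H^1_{loc}(\R^3;\R^3):\nabla\times\vec A-h_{ex}\vec e_3\in L^2(\R^3;\R^3)\}.
\]
Minimizers exist by \cite{CDG}. For $g\in H^2_{loc}(\R^3)$, the change of gauge
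\begin{equation}\label{gauge}
u_n\mapsto u_ne^{-\imath g(\cdot,ns)},\qquad \vec A\mapsto\vec A-\nabla g
\end{equation}
preserves admissibility and every term of \eqref{LD}.

We assume throughout that $h_{ex}=h_{ex}(\epsilon)$ satisfies $|\ln\epsilon|\ll h_{ex}\ll\epsilon^{-2}$ as $\epsilon\to0$, and we abbreviate
\[
h=h_{ex},\qquad\Lambda=\ln\frac1{\epsilon\sqrt h},\qquad M_\epsilon=\frac{|D|}{2}h\Lambda .
\]
The assumption will be used only through its consequences
\begin{equation}\label{regime}
\Lambda\to\infty\quad\text{and}\quad\Lambda/h\to0 .
\end{equation}
The symbol $o_\epsilon(1)$ stands for a quantity that tends to zero with $\epsilon$, uniformly in $N\ge1$ and $\lambda>0$. Our main result is the following.

\begin{thm1}
Assume $|\ln\epsilon|\ll h_{ex}\ll\epsilon^{-2}$ as $\epsilon\to0$. Then
\[
\min\GLD=\Bigl(1+\frac sL+o_\epsilon(1)\Bigr)M_\epsilon .
\]
In particular, since $s/L\le(s/L)^{1/7}$, we have
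\begin{equation}\label{BPthm}
\bigl|\min\GLD-M_\epsilon\bigr|\le\bigl(Cs^{1/7}+o_\epsilon(1)\bigr)M_\epsilon\quad\text{with }C=L^{-1/7},
\end{equation}
and $\min\GLD/M_\epsilon\to1$ as $(\epsilon,s)\to(0,0)$.
\end{thm1}
\noindent(See Theorems \ref{UB} and \ref{LB}.)

Inequality \eqref{BPthm}, for small $s$ and simply connected $\Omega$, is Theorem 1 of \cite{BP}. The proof there represents the magnetic potential of a minimizer by single layer potentials \cite{BK} and uses nontangential maximal functions to compare the field in the bulk with the curl of the traces. It then applies the planar lower bound of \cite{SS}, and takes the upper bound from \cite{Ka}. The elementary slab inequality in \cite[Lemma 2.2]{Pe} offers another way to compare bulk and traces, but it also leaves an error depending on $s$, and the planar lower bound is still needed.

Here we prove the planar bounds directly, and the lower bound in a form that applies to each trace as it stands. The idea is simple. A disc of radius $r$ encloses on average $hr^2/2$ vortices. Their number is an integer, so its mean square is at least its mean. By Plancherel's theorem, the kinetic energy controls these mean squares integrated against $dr/r^3$. The energy per unit area is therefore at least about
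\[
\int_\epsilon^{1/\sqrt h}\frac{hr^2}{2}\,\frac{dr}{r^3}=\frac12h\Lambda .
\]
The induced potential is negligible in this computation as soon as it is controlled in $H^{1/2}$, and that is exactly what the trace theorem provides.

Several ingredients have earlier sources. The Plancherel inequality of Lemma \ref{square} is a planar form of the Fefferman-de la Llave decomposition of the Coulomb energy into balls, which was also applied to the integer number of charges in a ball. (See \cite{FL} and \cite{HS}.) Fourier averaging over centers and radii is familiar from Beck's work on discrepancy \cite{Be}. For planar point processes, Huesmann and Lebl\'e \cite{HL} relate the Coulomb energy to the sum over scales of the number variances in discs. Lemma \ref{circle} is a variant of the estimates on circles in \cite{Je}, and our test configuration is the usual vortex lattice, as in \cite{SS1} and \cite{SS}. We have not found this averaging argument used for the Ginzburg-Landau or Lawrence-Doniach energies. Nothing from these papers is assumed below.

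Since the layers alone account for the leading term, we also obtain the following strengthening of Theorem 2 of \cite{BP}.

\begin{thm2}
Under the assumption of Theorem 1, every minimizer of $\GLD$ satisfies $\mathcal J+\mathcal H=o_\epsilon(1)M_\epsilon$.
\end{thm2}
\noindent(See Section 5.)

Finally, the argument applies to the anisotropic Ginzburg-Landau energy
\[
\GAGL(\psi,\vec A)=\int_D\Bigl[e_\epsilon\bigl(\psi,(A^1,A^2)\bigr)+\frac1{2\lambda^2}|(\partial_3-\imath A^3)\psi|^2\Bigr]+\mathcal H
\]
on $H^1(D;\C)\times E$, where $e_\epsilon$ involves only horizontal derivatives. This recovers Corollary 1 of \cite{BP}; the case $\lambda=1$ is due to Kachmar \cite{Ka}.

\begin{cor1}
Under the assumption of Theorem 1, $\min\GAGL=(1+o_\epsilon(1))M_\epsilon$. Hence $\min\GLD-\min\GAGL=(\frac sL+o_\epsilon(1))M_\epsilon$.
\end{cor1}
\noindent(See Section 6.)

Section 2 contains two linear estimates, and Section 3 the upper bound. Section 4 gives an a priori estimate on circles. In Section 5 we prove the lower bound and deduce Theorems 1 and 2. Corollary 1 is proved in Section 6.

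\section{Preliminaries}

Let $a(x)=\frac12(-x_2,x_1)$ and $\vec a=(a,0)$, so that $\curl a=1$ and $\nabla\times\vec a=\vec e_3$. We write $\nabla^\perp=(-\partial_2,\partial_1)$, and $(z,w)=\Re(z\bar w)$ for $z,w\in\C$. The unitary Fourier transform is denoted by $\mathcal F$, and $\|\beta\|_{H^{1/2}}^2=\int_{\R^2}(1+|\xi|)|\mathcal F\beta|^2d\xi$.

The first lemma is all that we need to know about the three-dimensional field. The gauge it selects is the standard Coulomb gauge, as in \cite{BK}.

\begin{lemma}\label{trace}
Let $\vec A\in E$. After a change of gauge, the following holds for every $t\in[0,L]$. The trace of $(A^1,A^2)$ on $\Omega\times\{t\}$ equals $ha+\beta_t$, where $\beta_t\in H^{1/2}(\R^2;\R^2)$ and
\[
\|\beta_t\|_{H^{1/2}}^2\le C_D\,\mathcal H .
\]
The constant $C_D$ depends only on $D$.
\end{lemma}

\begin{proof}
The field $\vec F=\nabla\times\vec A-h\vec e_3$ is square integrable and divergence free. Define $\vec B$ by $\mathcal F\vec B=\imath|\xi|^{-2}\,\xi\times\mathcal F\vec F$. Then $\nabla\times\vec B=\vec F$ and $\|\nabla\vec B\|_2=\|\vec F\|_2$, and Sobolev's inequality gives $\|\vec B\|_6\le C\|\vec F\|_2$. The field $\vec A-h\vec a-\vec B$ is curl free, so it equals $\nabla g$ for some $g\in H^2_{loc}(\R^3)$. After \eqref{gauge} we have $\vec A=h\vec a+\vec B$.

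Fix $\zeta\in C_c^\infty(\R^3)$ equal to $1$ near $\overline D$. Then $\|\zeta\vec B\|_{H^1(\R^3)}\le C\|\vec F\|_2$. Let $\beta_t$ be the trace of $\zeta(B^1,B^2)$ on $\{x_3=t\}$. The trace map $H^1(\R^3)\to H^{1/2}(\R^2)$ is bounded, with a norm independent of $t$, and the lemma follows.
\end{proof}

For $V\in L^2_{loc}(\R^2;\R^2)$ and $r>0$, define the normalized circulation
\[
T_rV(x)=\frac1{2\pi}\int_{\partial B_r(x)}V\cdot\tau ,
\]
where $\tau$ is the counterclockwise unit tangent. It is defined for almost every $x$, and $\|T_rV\|_2\le r\|V\|_2$ by Minkowski's inequality. For smooth $V$, Green's theorem gives
\begin{equation}\label{green}
T_rV=\frac1{2\pi}\,\mathbf 1_{B_r}*\curl V,\qquad\text{and in particular}\qquad T_r(ha)=\frac{hr^2}{2}.
\end{equation}

\begin{lemma}\label{square}
Let $V\in L^2(\R^2;\R^2)$, $\chi\in C_c^\infty(\R^2)$ and $r,R>0$. Then
\begin{gather}
\Bigl|\int_{\R^2}\chi\,T_rV\,dx\Bigr|\le\frac{r^2}{2}\|\nabla\chi\|_2\|V\|_2,\label{mean}\\
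\int_0^R\|T_rV\|_2^2\,\frac{dr}{r^3}\le\frac12\int_{\R^2}\min\{1,R|\xi|\}\,|\mathcal FV(\xi)|^2d\xi .\label{plancherel}
\end{gather}
\end{lemma}

\begin{proof}
By density and Fatou's lemma, we may assume that $V$ is smooth and compactly supported. By \eqref{green} and an integration by parts,
\[
\int\chi\,T_rV=-\frac1{2\pi}\int(\mathbf 1_{B_r}*\nabla^\perp\chi)\cdot V .
\]
Since $\|\mathbf 1_{B_r}*\nabla^\perp\chi\|_2\le\pi r^2\|\nabla\chi\|_2$, this proves \eqref{mean}.

Next let $m(|\xi|)=\int_{B_1}e^{-\imath\xi\cdot y}dy$, a real function with $|m|\le\pi$. Plancherel's theorem for $\mathbf 1_{B_1}$ says that $2\pi\int_0^\infty m(t)^2t\,dt=(2\pi)^2\pi$. Hence, for $\sigma>0$,
\[
\int_0^\sigma m(t)^2t\,dt\le\min\Bigl\{2\pi^2,\frac{\pi^2\sigma^2}{2}\Bigr\}\le2\pi^2\min\{1,\sigma\}.
\]
By \eqref{green}, $|\mathcal F(T_rV)(\xi)|\le\frac{r^2}{2\pi}|m(r|\xi|)|\,|\xi|\,|\mathcal FV(\xi)|$. The substitution $t=r|\xi|$ now gives
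\[
\int_0^R\|T_rV\|_2^2\,\frac{dr}{r^3}\le\frac1{4\pi^2}\int_{\R^2}|\mathcal FV(\xi)|^2\int_0^{R|\xi|}m(t)^2t\,dt\,d\xi ,
\]
and \eqref{plancherel} follows.
\end{proof}

\section{Upper bound}

We place the same square lattice of vortices on every layer, with one vortex for each flux quantum.

\begin{theorem}\label{UB}
There is $u=u_\epsilon\in H^1(\Omega;\C)$ with $\En(u,ha)\le(1+o_\epsilon(1))\frac{|\Omega|}{2}h\Lambda$. Consequently,
\[
\min\GLD\le\Bigl(1+\frac sL+o_\epsilon(1)\Bigr)M_\epsilon .
\]
\end{theorem}

\begin{proof}
Let $\varphi$ be a $\Z^2$-periodic solution of $\Delta\varphi=2\pi(\sum_{p\in\Z^2}\delta_p-1)$. One exists because the right side has mean zero. The function $\varphi-\ln|y|$ has constant Laplacian in the unit disc, so it is smooth there. Thus
\begin{equation}\label{phi}
|\nabla\varphi(y)|\le|y|^{-1}+C\quad\text{on }Q=[-\tfrac12,\tfrac12]^2 .
\end{equation}
The field $w=\nabla^\perp\varphi+2\pi a$ has $\curl w=2\pi\sum_p\delta_p$, so its circulation along any loop in $\R^2\setminus\Z^2$ lies in $2\pi\Z$. Therefore $U=\exp(\imath\int w)$ is a well-defined smooth function on $\R^2\setminus\Z^2$, with $|U|=1$ and $\nabla U=\imath wU$.

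Set $\ell=\sqrt{2\pi/h}$ and $\delta=\epsilon/\ell$, so that $\ln(1/\delta)=\Lambda+\frac12\ln2\pi$. Define
\[
\rho(y)=\min\{1,\dist(y,\Z^2)/\delta\},\qquad u(x)=(\rho U)(x/\ell).
\]
The function $u$ is locally Lipschitz. Since $h\ell^2=2\pi$, its energy with the potential $ha$ on each square $\ell(p+Q)$, $p\in\Z^2$, is
\[
\int_Q\Bigl[\frac12|\nabla\rho|^2+\frac12\rho^2|\nabla\varphi|^2+\frac{(1-\rho^2)^2}{4\delta^2}\Bigr]dy\le\pi\Lambda+C .
\]
Indeed, by \eqref{phi} the integrand is at most $C\delta^{-2}$ where $|y|<\delta$, and at most $\frac12(|y|^{-1}+C)^2$ elsewhere. Since $\ell\to0$ and $|\partial\Omega|=0$, the number of squares that meet $\Omega$ is $(1+o_\epsilon(1))|\Omega|h/2\pi$. This proves the first assertion.

For the second, take $u_n=u$ for all $n$ and $\vec A=h\vec a$. Then $\mathcal J=\mathcal H=0$, and the energy is $s(N+1)\En(u,ha)=(L+s)\En(u,ha)$.
\end{proof}

\section{An a priori estimate}

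In this section we show that the circulation of the current plus the potential around a circle is nearly quantized. The estimate holds whether or not the order parameter vanishes on the circle.

\begin{lemma}\label{circle}
Let $\gamma$ be a circle of radius $r\ge\epsilon$. Let $u\in H^1(\gamma;\C)$ with $|u|\le1$, and let $\alpha\in L^2(\gamma;\R)$. Put $q=u'-\imath\alpha u$, where the prime is the derivative in arclength, and
\[
Y=\frac1{2\pi}\int_\gamma\bigl[(\imath u,q)+\alpha\bigr],\qquad
I=\int_\gamma\Bigl[\frac12|q|^2+\frac{(1-|u|^2)^2}{4\epsilon^2}\Bigr].
\]
Then $\dist(Y,\Z)\le10\epsilon I$, and
\begin{equation}\label{integrality}
Y^2\ge Y-10\epsilon I .
\end{equation}
\end{lemma}

\begin{proof}
Let $\rho=|u|$. We have $|\rho'|\le|q|$, and the arithmetic-geometric mean inequality gives
\begin{equation}\label{amgm}
\int_\gamma(1-\rho^2)|q|\le\sqrt2\,\epsilon I .
\end{equation}

Suppose first that $\rho\ge\frac12$ on $\gamma$. Write $u=\rho e^{\imath\theta}$ locally, so that $d=\frac1{2\pi}\int_\gamma\theta'$ is an integer. Then $(\imath u,q)=\rho^2(\theta'-\alpha)$ and $|\theta'-\alpha|\le2|q|$. By \eqref{amgm},
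\[
|Y-d|=\frac1{2\pi}\Bigl|\int_\gamma(1-\rho^2)(\theta'-\alpha)\Bigr|\le\frac{\sqrt2}{\pi}\,\epsilon I .
\]

Suppose next that $\rho<\frac12$ somewhere. If $\rho\le\frac34$ on all of $\gamma$, the potential term gives $\epsilon I\ge\frac{\pi r}{2\epsilon}(\frac7{16})^2>\frac1{20}$. Otherwise $\rho$ takes every value in $[\frac12,\frac34]$, and \eqref{amgm} gives $\sqrt2\,\epsilon I\ge\int_{1/2}^{3/4}(1-t^2)\,dt\ge\frac7{64}$, so again $\epsilon I>\frac1{20}$. In both cases $\dist(Y,\Z)\le\frac12\le10\epsilon I$.

Finally, every real $Y$ satisfies $Y(1-Y)\le\dist(Y,\Z)$: the left side is negative outside $[0,1]$, and is at most $\min\{Y,1-Y\}$ inside. This proves \eqref{integrality}.
\end{proof}

\section{Lower bound}

We first bound the energy of a single layer. Note that nothing is assumed about $\curl\beta$ beyond what follows from the $H^{1/2}$ bound.

\begin{proposition}\label{layer}
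Fix $C_1>0$. Then
\[
\En(u,ha+\beta)\ge(1-o_\epsilon(1))\frac{|\Omega|}{2}h\Lambda ,
\]
uniformly over all $u\in H^1(\Omega;\C)$ and all $\beta\in H^{1/2}(\R^2;\R^2)$ with $\|\beta\|_{H^{1/2}}^2\le C_1h\Lambda$.
\end{proposition}

\begin{proof}
Write $A=ha+\beta$ and $\mathcal E=\En(u,A)$. Replacing $u$ by $u/\max\{1,|u|\}$ increases neither term of $e_\epsilon$, so we may assume that $|u|\le1$. We may also assume that $\mathcal E\le|\Omega|h\Lambda$, since otherwise there is nothing to prove. Let $j=(\imath u,\nabla_Au)$ in $\Omega$ and $j=0$ outside. Then $\frac12\|j\|_2^2\le\mathcal E$, and by \eqref{regime},
\begin{equation}\label{small}
\|j+\beta\|_2\le C\sqrt{h\Lambda}=o_\epsilon(1)\,h .
\end{equation}

Fix $\chi\in C_c^\infty(\Omega)$ with $0\le\chi\le1$. Until the last line of the proof, the terms $o_\epsilon(1)$ may depend on $\chi$, but not on $u$ or $\beta$. Set
\[
r_0=\epsilon\Lambda,\qquad R=h^{-1/2},\qquad\text{so that}\quad\ln(R/r_0)=\Lambda-\ln\Lambda .
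\]
For small $\epsilon$ we have $\epsilon\le r_0<R<\dist(\supp\chi,\partial\Omega)$. We estimate the seminorm
\[
[V]=\Bigl(\int_{r_0}^R\int_{\R^2}\chi\,|T_rV|^2\,dx\,\frac{dr}{r^3}\Bigr)^{1/2}
\]
of $V=j+A$ from below and from above.

\emph{From below.} Fix $r\in[r_0,R]$. By smooth approximation and Fubini's theorem, for almost every $x\in\supp\chi$ the restriction of $u$ to $\partial B_r(x)$ is in $H^1$, with derivative $\tau\cdot\nabla u$, and the restriction of $A$ is in $L^2$. Lemma \ref{circle} with $\alpha=A\cdot\tau$ then gives
\[
|T_r(j+A)(x)|^2\ge T_r(j+A)(x)-10\epsilon\int_{\partial B_r(x)}e_\epsilon(u,A).
\]
Multiply by $\chi(x)$ and integrate in $x$. We have $T_r(j+A)=\frac12hr^2+T_r(j+\beta)$ by \eqref{green}. Using \eqref{mean} for the first term on the right and Fubini's theorem for the second, we obtain
\[
\int\chi\,|T_r(j+A)|^2\ge\frac{r^2}{2}\Bigl(h\int\chi-\|\nabla\chi\|_2\|j+\beta\|_2\Bigr)-20\pi\epsilon r\,\mathcal E .
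\]
Now integrate against $dr/r^3$. The last term contributes at most $20\pi\epsilon\,\mathcal E/r_0\le20\pi|\Omega|h$. In view of \eqref{small} and $\Lambda\to\infty$, it follows that
\begin{equation}\label{below}
[j+A]^2\ge\frac{h\Lambda}{2}\Bigl(\int\chi-o_\epsilon(1)\Bigr).
\end{equation}

\emph{From above.} By \eqref{plancherel} and \eqref{green},
\[
[j]^2\le\frac12\|j\|_2^2\le\mathcal E,\qquad
[\beta]^2\le\frac R2\|\beta\|_{H^{1/2}}^2\le\frac{C_1}{2}\sqrt h\,\Lambda,\qquad
[ha]^2\le\frac{|\Omega|h^2R^2}{8}=\frac{|\Omega|h}{8}.
\]
The last two quantities are $o_\epsilon(1)h\Lambda$, so the triangle inequality gives
\begin{equation}\label{above}
[j+A]\le\sqrt{\mathcal E}+o_\epsilon(1)\sqrt{h\Lambda}.
\end{equation}

Together, \eqref{below} and \eqref{above} show that
\[
\liminf_{\epsilon\to0}\ \inf_{u,\beta}\ \frac{\En(u,ha+\beta)}{h\Lambda}\ge\frac12\int\chi ,
\]
where the infimum is over the pairs in the statement. Taking the supremum over $\chi$ completes the proof.
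\end{proof}

\begin{theorem}\label{LB}
Every admissible configuration with $\mathcal H\le4M_\epsilon$ satisfies
\[
\GLD(\{u_n\}_{n=0}^N,\vec A)\ge\Bigl(1+\frac sL-o_\epsilon(1)\Bigr)M_\epsilon+\mathcal J+\mathcal H .
\]
\end{theorem}

\begin{proof}
Pass to the gauge of Lemma \ref{trace}. Then $A_n=ha+\beta_{ns}$ in $\Omega$, with $\|\beta_{ns}\|_{H^{1/2}}^2\le2C_D|D|h\Lambda$. Thus Proposition \ref{layer} applies to every layer, with a constant $C_1$ depending only on $D$. Sum over $n=0,\dots,N$ and use $s(N+1)=L+s\le2L$.
\end{proof}

\begin{proof}[Proof of Theorems 1 and 2]
By Theorem \ref{UB} and $s\le L$, a minimizer has $\mathcal H\le\min\GLD\le4M_\epsilon$ for all small $\epsilon$, regardless of $N$ and $\lambda$. Theorems \ref{LB} and \ref{UB} therefore give
\[
\Bigl(1+\frac sL-o_\epsilon(1)\Bigr)M_\epsilon+\mathcal J+\mathcal H\le\min\GLD\le\Bigl(1+\frac sL+o_\epsilon(1)\Bigr)M_\epsilon .
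\]
Since $\mathcal J,\mathcal H\ge0$, both theorems follow.
\end{proof}

\section{Comparison results}

For the anisotropic energy, we apply the same two planar estimates to horizontal slices in place of layers.

\begin{proof}[Proof of Corollary 1]
Take $\psi(x,x_3)=u(x)$, with $u$ as in Theorem \ref{UB}, and $\vec A=h\vec a$. This gives $\min\GAGL\le L\,\En(u,ha)\le(1+o_\epsilon(1))M_\epsilon$.

Conversely, let $(\psi,\vec A)$ be any configuration with energy at most $4M_\epsilon$. The energy is invariant under $(\psi,\vec A)\mapsto(\psi e^{-\imath g},\vec A-\nabla g)$, so we may use the gauge of Lemma \ref{trace}. For almost every $t\in(0,L)$ we have $\psi(\cdot,t)\in H^1(\Omega;\C)$, and Proposition \ref{layer} yields
\[
\GAGL(\psi,\vec A)\ge\int_0^L\En\bigl(\psi(\cdot,t),ha+\beta_t\bigr)\,dt\ge(1-o_\epsilon(1))M_\epsilon .
\]
The comparison with $\min\GLD$ now follows from Theorem 1.
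\end{proof}

\end{document}
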